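# On the All-Loop Higgs–Gluon Form Factor in a Finite Gauge-Invariant Nonlocal QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian propagators have been proposed as a way to turn the four-loop $gg\to H$ amplitude into convergent four-dimensional integrals. Gauge invariance, however, puts the inverse Gaussians into the vertices, and convergence has not been established for the complete Feynman rules. We give an explicit action for QCD with a top Yukawa coupling that has ordinary gauge invariance, entire vertices, the gluon propagator $e^{-k^2/E_M^2}/k^2$ and no additional poles. We prove that at any loop order its ultraviolet divergences come only from mutually disjoint single loops. These cancel when two constants in the action satisfy $\kappa^2=1+\beta_0/(4C_A)$ and $\eta^2=3/4$. The theory then needs neither counterterms nor a measure factor. With the infrared regulator that on-shell gluons require, every order of the $ggH$ amplitude is a finite sum of integrals of bounded functions over compact polytopes. We also obtain the leading form factor and the one-loop conversion to the $\overline{\rm MS}$ coupling.

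## I. Introduction

The virtual N³LO correction to gluon fusion is a four-loop problem with two mass scales. Thompson [1], building on Ref. [2], proposed to treat it in a nonlocal theory whose propagators carry the factor $e^{-k^2/E_M^2}$, so that the loop momenta can be integrated in closed form. The convergence theorem of Ref. [1] rests on a large-momentum bound for Gaussians multiplied by polynomial numerators. This leaves two gaps. The vertices required by gauge invariance grow exponentially, and on-shell graphs have infrared divergences.

The first gap is an old problem. Super-renormalizable and finite nonlocal gauge theories are known for asymptotically polynomial form factors, whose propagators decay only as a power [3–6]. For exponential form factors there are arguments that count exponentials [7,8]. Yet bare higher-loop graphs diverge exponentially in a scalar model with such vertices [9], and recent work still treats the question as unsettled [10].

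Other constructions keep the Gaussian at a price. That of Refs. [11,12] deforms the gauge transformation and needs a measure factor, whose existence to all orders was left unproved for Yang–Mills theory. The covariant Langevin regularization [13] is finite to all orders, but is not defined by a four-dimensional action. Heat-kernel effective actions [14] are built with counterterms order by order.

Here we construct a closed-form action with Gaussian propagators and undeformed non-Abelian gauge symmetry, and prove that it is ultraviolet finite at every loop order. To our knowledge it is the first such action.

Several ingredients come from earlier work. Adding a term quadratic in the field equations is due to Modesto [15]. The term $D_\nu\sigma$ below is modelled on stochastic gauge fixing [16], and our counting of oriented lines resembles that of Langevin diagrams [13]. One-loop divergences were cancelled by adjusting the operator inside the form factor in Refs. [6,17]. The new step is a Lagrange-multiplier formulation in which no growing exponential appears and undamped lines cannot form overlapping loops.

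## II. The entire-function completion of QCD

We work in Euclidean space and set $\tau=E_M^{-2}$. Gauge fields are anti-Hermitian, $D_\mu=\partial_\mu+A_\mu$, and an adjoint field inside an operator acts by commutator. We write $(X,Y)=\int X^aY^a$ with Lorentz indices contracted, so that $\int{\rm tr}\,XY=-C_A(X,Y)$ in the adjoint representation. There are $n_f$ quark flavours, and $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$.

Gauge invariance limits what can be asked of a Gaussian completion. Take the quark propagator $S(k)=e^{-\tau k^2}/(i\gamma\cdot k+m)$ of Ref. [1]. By the Ward identity, the quark–gluon vertex contracted with the gluon momentum $q$ is proportional to $S^{-1}(k+q)-S^{-1}(k)$. The quark loop with two such vertices has the integrand ${\rm tr}(X+X^{-1}-2)$, where $X=S(k)S^{-1}(k+q)$. This grows like $\cosh(2\tau k\cdot q)$. Gauge-complete graphs therefore cannot all converge separately, and finiteness must come from a cancellation.

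**Definition 1 (Gaussian completion).** Let $\sigma$, $\lambda_\mu$ and $\chi_\mu$ be adjoint auxiliary fields, and let $\kappa,\eta$ be real constants. Define

$$
\mathcal J_\nu=-D_\mu F_{\mu\nu}-D_\nu\sigma,\qquad
(\Theta b)_\nu=-D^2b_\nu-2\kappa[F_{\nu\mu},b_\mu]+\eta[\sigma,b_\nu],
$$

$$
\mathcal E=e^{\tau D^2/2},\qquad \mathcal E_q=e^{\tau(\gamma\cdot D)^2/2},\qquad
\Phi=\int_0^\tau ds\,e^{-s\Theta},\qquad \mathcal C=\mathcal J-\mathcal E\chi .
$$

The action is

$$
\begin{aligned}
S={}&\frac1{g^2}\Big[\tfrac14(F,F)+\tfrac12(\sigma,\sigma)+\tfrac12(\chi,\Phi\chi)+(\lambda,\mathcal C)\Big]\\
&+\sum_f\int\bar\psi_f(\gamma\cdot D+m_f)\psi_f+y_t\int\bar\psi_t\,\mathcal E_qH\mathcal E_q\,\psi_t .
\end{aligned}\tag{1}
$$

The multiplier $\lambda$ is integrated along the imaginary direction, and $H$ is the external Higgs field.

Every term is invariant under ordinary gauge transformations. Eliminating $\lambda$ and $\chi$ leaves the gluon action

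$$
\frac1{g^2}\Big[\tfrac14(F,F)+\tfrac12(\sigma,\sigma)+\tfrac12\big(\mathcal E^{-1}\mathcal J,\Phi\,\mathcal E^{-1}\mathcal J\big)\Big].\tag{2}
$$

Its kinetic operators are $k^2e^{\tau k^2}$ for transverse gluons and $e^{\tau k^2}$ for $\sigma$, so no new particle appears. Every Yang–Mills solution, with $\sigma=0$, solves its field equations. We define perturbation theory by Eq. (1), which avoids the operator $\mathcal E^{-1}$.

We impose the gauge condition $\partial\cdot A=\sigma$ with a multiplier. The gauge-fixed action has the usual nilpotent BRST symmetry. Integrating over this multiplier and $\sigma$ replaces $\sigma$ by $\partial\cdot A$ everywhere. The ghost operator is

$$
M=-\partial\cdot D+\sigma=-D\cdot\partial .
$$

Put $x=k^2$, $h=e^{-\tau x/2}$ and $\phi(x)=\int_0^\tau ds\,e^{-sx}$, so that $h^2+x\phi=1$. In the basis $(A,\lambda,\chi)$ the quadratic form and its inverse are, up to powers of $g^2$ and the factor $\delta^{ab}\delta_{\mu\nu}$,

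$$
K=\begin{pmatrix}x&x&0\\x&0&-h\\0&-h&\phi\end{pmatrix},\qquad
K^{-1}=\begin{pmatrix}h^2/x&\phi&h\\ \phi&-\phi&-h\\ h&-h&x\end{pmatrix}.\tag{3}
$$

The only pole is in $\langle AA\rangle=e^{-\tau k^2}/k^2$, which is the Feynman-gauge propagator of Ref. [1]. The field $\mathcal E_q\psi$ has the free propagator $S(k)$ given above.

The nonlocal vertices follow from the Dyson expansion

$$
e^{-a(-\partial^2+V)}=\sum_{j\ge0}(-1)^j\int_{s_0+\dots+s_j=a}e^{s_0\partial^2}Ve^{s_1\partial^2}\cdots Ve^{s_j\partial^2}.\tag{4}
$$

We call each term a *chain*, with *segments* of lengths $s_i\ge0$ separated by *insertions* $V$. Chains from $\mathcal E$ and $\mathcal E_q$ have total length $\tau/2$. Chains from $\Phi$ have total length at most $\tau$. All vertices are entire functions of the momenta.

Individual graphs are defined in $d=4-2\epsilon$ dimensions, with coupling $g^2E_M^{2\epsilon}$.

## III. The gluon-fusion Higgs form factor

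For $g(p_1)g(p_2)\to H$, with $p_1^2=p_2^2=0$, the amplitude has the form [18]

$$
\mathcal M^{ab}_{\mu\nu}=\delta^{ab}(p_1\cdot p_2\,\delta_{\mu\nu}-p_{2\mu}p_{1\nu})\,\mathcal F,\qquad
\mathcal F=\sum_{j\ge0}a^j\mathcal F^{(j)},\qquad a=\frac{g^2}{16\pi^2}.
$$

The coefficient $\mathcal F^{(j)}$ has $j+1$ loops.

At one loop, the part of the effective action linear in $H$ is

$$
-y_tm_t\int_0^\infty dt\,e^{-tm_t^2}\,{\rm Tr}\big[He^{(t+\tau)(\gamma\cdot D)^2}\big].
$$

For $\tau=0$ this gives the Standard Model triangle [19], which is proportional to

$$
\int du\,dv\,\frac{1-4uv}{m_t^2-uv\,m_H^2},\qquad u,v\ge0,\quad u+v\le1.
$$

By uniqueness of the Laplace transform in $m_t^2$, the on-shell two-gluon part of the trace is proportional to $\int du\,dv\,(1-4uv)e^{tuv\,m_H^2}$. Shifting $t\to t+\tau$ gives, for $m_H<2m_t$,

$$
\mathcal F^{(0)}=\mathcal N\int du\,dv\,\frac{(1-4uv)\,e^{uv\,m_H^2/E_M^2}}{m_t^2-uv\,m_H^2},\tag{5}
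$$

where $\mathcal N$ is the Standard Model normalization. For $m_H\ll m_t,E_M$, the relative correction is $\frac7{120}m_H^2/E_M^2$.

Higher orders need an infrared regulator. Consider a one-particle-irreducible integral of Ref. [1] with unit numerator, in which $p_1$ enters a cubic vertex with two massless internal lines. Let their proper times $t_0,t_1$ grow while the others stay bounded. The first Symanzik polynomial grows linearly in $t_0+t_1$. The second grows at most linearly, because its $t_0t_1$ term is proportional to $p_1^2=0$. The exponent is therefore bounded, and the integrand is at least a constant times $(t_0+t_1)^{-2}$. The integral diverges for every $E_M$. This is the usual collinear divergence, so on-shell convergence as stated in Ref. [1] cannot hold.

We regulate it by choosing $T\ge2\tau$, cutting off the ghost and quark proper times at $T$, and replacing

$$
K^{-1}\ \longrightarrow\ K^{-1}-\frac{e^{-Tx}}{x}\,ww^{\sf T},\qquad w=(1,0,x/h)^{\sf T}.\tag{6}
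$$

This changes nothing at short proper times.

The choice of $w$ also preserves the constraint. The $\lambda$ row of $K$ annihilates $w$, so contracting the linear part of $\mathcal C$ with any field still acts as $g^2\delta/\delta\lambda$. Since the action is linear in $\lambda$, we have $\langle\mathcal C\,X\rangle=0$ for every $X$ that does not contain $\lambda$. Hence the term

$$
S_z=\frac z{g^2}(A,\mathcal C),\qquad z=-\frac{g^2C_A}{16\pi^2\epsilon},\tag{7}
$$

has no effect on Green functions without $\lambda$ legs. It is simply the change of variable $\lambda\to\lambda+zA$. We include it, counted as one-loop order, because it makes the cancellation of poles local.

## IV. The explicit all-loop reduction to finite parameter integrals

### A. Undamped loops

We draw each chain as a path, with its insertions and its two ends as vertices and its segments as edges. Every edge with momentum $\ell$ then carries a polynomial times $e^{-t\ell^2}$, with an extra $e^{-tm_f^2}$ for a quark propagator. We call $t$ its length.

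| Propagator | Length |
|---|---|
| $AA$ | $\tau\le t\le T$ |
| $A\chi$, $\lambda\chi$, and the $T$-dependent part of $\chi\chi$ | fixed, at least $\tau/2$ |
| $A\lambda$, $\lambda\lambda$ | $0\le t\le\tau$ |
| the remaining part $x$ of $\chi\chi$ | $0$ |
| ghost, quark | $0\le t\le T$ |

Below, "$\chi\chi$ edge" means the edge of length zero. A circuit is a closed path without repeated vertices.

Fix the external legs and the loop order. There are finitely many graphs. Let $n$ bound the number of segments in any of their chains, and put $\delta=\tau/(4n)$.

**Definition 2 (Undamped loops).** Orient every $A\lambda$ propagator from its $\lambda$ end to its $A$ end. Orient every segment of a chain from $(\lambda,\mathcal E\chi)$ towards the $\lambda$ end. An *undamped loop* is one of the following:

- (a) a closed ghost line;
- (b) a closed quark line with no Yukawa vertex;
- (c) a circuit made of complete $\Phi$ chains joined by $\chi\chi$ edges;
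- (d) a directed circuit of the edges just oriented.

A loop of type (d) may enter a chain at an insertion and follow it to its $\lambda$ end. We call the rest of that chain a *tail*.

**Lemma 1.** *Distinct undamped loops have no common vertex. Any circuit whose edges all have length at most $\delta$ is an undamped loop.*

*Proof.* Orient the loops (a)–(c) cyclically. No vertex has more than one $\lambda$ leg, so every vertex now has at most one outgoing edge. Directed circuits in such a graph are disjoint. This proves the first claim.

For the second claim, each chain of total length $\tau/2$ has a segment longer than $\delta$. Delete one such segment from each of these chains, and delete the propagators in the first two rows of the table. The given circuit survives. Orient the remaining edges as follows.

1. Keep the orientation of the $A\lambda$ propagators, and of the segments between a $\lambda$ end and the deleted segment.
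2. Orient the $\lambda\lambda$ propagators arbitrarily.
3. The other edges are ghost, quark and $\chi\chi$ edges and segments. They form disjoint paths and closed curves. Orient each of these consistently.

Again each vertex has at most one outgoing edge. A circuit has as many edges as vertices, so it must be directed.

If it contains an edge of class 3, it can never leave the corresponding path or curve. It is therefore a closed curve. All chains of fixed length have been cut, so it is of type (a), (b) or (c).

Otherwise it contains no $\lambda\lambda$ edge, because the head of such an edge has no outgoing edge. It is then of type (d). ∎

We next integrate over a single undamped loop, treating its tails as external fields.

**Lemma 2.** *Let an undamped loop $c$ have $n_A$ outside gluon legs and $n_t$ tails. The region where its total length $\rho$ is below $\delta$ contributes*

$$
\int_0^\delta d\rho\,\rho^{-1-d/2}\int du\;f_c(\rho,u),\tag{8}
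$$

*where $u$ ranges over a simplex. The function $f_c$ is a polynomial times $e^{-\rho Q_c}$, where $Q_c$ is a nonnegative quadratic form in the incoming momenta and the masses. The coefficient of $\rho^i$ in $f_c$ is a homogeneous polynomial of degree $2i-n_A-3n_t$ in these variables.*

*Proof.* Write the $r$ integrated lengths as $t_i=\rho u_i$, with $\sum u_i=1$. For $\rho<\delta$ the upper limits in the table and in $\Phi$ are inactive. The measure is $\rho^{r-1}d\rho\,du$.

The numerator is homogeneous of degree $2r-n_A-3n_t$. To see this, count its degree plus the number of outside gluon legs.

- A vertex of $(\lambda,\mathcal J)$, a ghost vertex, or a traversed insertion contributes two and brings one length.
- A quark vertex together with its propagator does the same.
- A $\Phi$ chain has one more length than insertions, and its $\chi\chi$ edge contributes two.
- An insertion at which the loop enters a chain, together with the $\lambda$ end, contributes one and brings two lengths. This accounts for the deficit of three per tail.

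Completing the square in the loop momentum gives

$$
(4\pi\rho)^{-d/2}e^{-\rho Q_c}\sum_j\rho^{-j}N_j ,
$$

where $N_j$ has degree $2(r-j)-n_A-3n_t$. Multiplying by the measure proves the claim. ∎

The pole of Eq. (8) at $d=4$ is $1/\epsilon$ times the coefficient of $\rho^2$. It is a local vertex, and it requires $n_A+3n_t\le4$. A tail is shorter than $\tau/2$ by an amount of order $\rho$. For $n_t=1$, however, $f_c=O(\rho^2)$, so in the pole term the tail is exactly $\mathcal E\chi$.

### B. The parameter representation

Let $G$ be a graph with $L$ loops. Split its integration domain according to the set $\mathcal S$ of undamped loops with $\rho_c<\delta$. Parametrize each tail of these loops as its total length times a point of a simplex. The variables other than the $\rho_c$ then range over a compact polytope $\mathcal D_{\mathcal S}$ that does not depend on the $\rho_c$.

Apply Lemma 2 to each $c\in\mathcal S$. The remaining $L-|\mathcal S|$ momenta belong to the contracted graph $G/\mathcal S$. Their exponent, including the mass terms, is

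$$
\sum_{e\in G/\mathcal S}t_e(\ell_e^2+m_e^2)+\sum_{c\in\mathcal S}\rho_cQ_c
=\sum_{i,j}\mathsf A_{ij}\,k_i\cdot k_j-2\sum_i\mathsf B_i\cdot k_i+\mathsf C ,
$$

where $m_e$ vanishes except on quark propagators.

*The matrix $\mathsf A$ is positive definite on the whole closed domain.* Suppose that a circuit of $G/\mathcal S$ had total length below $\delta$. Adding arcs of the contracted loops would give a circuit of $G$ with no edge longer than $\delta$. By Lemma 1 this is an undamped loop. It is not in $\mathcal S$, so it is disjoint from $\mathcal S$ and has length at least $\delta$, a contradiction. Every nonzero flow of loop momenta is nonzero along some circuit, so $\mathsf A>0$. By compactness its eigenvalues are bounded away from zero.

The Gaussian integration now gives

$$
I_G=\sum_{\mathcal S}\int_{\mathcal D_{\mathcal S}}\ \prod_{c\in\mathcal S}\int_0^\delta\frac{d\rho_c}{\rho_c^{1+d/2}}\ f_{G,\mathcal S},\qquad
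f_{G,\mathcal S}=\frac{\mathcal P_{G,\mathcal S}\;e^{\mathsf B^{\sf T}\mathsf A^{-1}\mathsf B-\mathsf C}}{(4\pi)^{Ld/2}(\det\mathsf A)^{d/2}} .\tag{9}
$$

Here $\mathcal P_{G,\mathcal S}$ collects the polynomial numerators and Jacobians. It is obtained by setting $k=\mathsf A^{-1}\mathsf B+k'$ and Wick contracting with $\langle k'_{i\mu}k'_{j\nu}\rangle=\frac12\mathsf A^{-1}_{ij}\delta_{\mu\nu}$.

The function $f_{G,\mathcal S}$ is smooth on the closed domain, and entire in $d$ and in the external momenta. Equation (9) converges absolutely for ${\rm Re}\,d<0$ and defines the graph elsewhere by continuation. All its poles come from the one-dimensional $\rho_c$ integrals.

Let $f_i$ denote the Taylor coefficients of $f$ in $\rho_c$. The finite part of the $\rho_c$ integral at $d=4$ is

$$
\mathsf R_cf=\int_0^\delta\frac{d\rho}{\rho^3}\big(f-f_0-\rho f_1-\rho^2f_2\big)-\frac{f_0}{2\delta^2}-\frac{f_1}{\delta}+\Big(\ln\frac\delta\tau-2\partial_{d_c}\Big)f_2 .\tag{10}
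$$

The derivative $\partial_{d_c}$ acts only on the $d$ dependence produced by the loop $c$ itself, namely its closed index contractions and its factor $(4\pi)^{-d/2}$.

### C. The sum of the poles

Let $W$ be the contribution to the effective action of all undamped loops with $\rho<\delta$.

**Lemma 3.** *The pole of $W$ at $d=4$ is given by*

$$
16\pi^2\epsilon\,W_{\rm pole}=\Big[C_A(\kappa^2-1)-\frac{\beta_0}4\Big](F,F)+C_A\Big(\frac32-2\eta^2\Big)(\sigma,\sigma)+C_A(A,\mathcal C).\tag{11}
$$

*Proof.* Summing the four types of loop gives the short-time part of

$$
{\rm Tr}\ln\mathcal C'-{\rm Tr}\ln M+\tfrac12{\rm Tr}\ln\Phi_s-\sum_f{\rm Tr}\ln(\gamma\cdot D+m_f),
$$

expanded in the fields. A prime denotes $\delta/\delta A$, and the subscript $s$ denotes the symmetric part. Upper limits of proper times are inactive, so we may replace $\phi$ by $1/x$ and $\Phi$ by $\Theta^{-1}$.

Write $X\simeq Y$ when the pole of $X$ is $Y/(16\pi^2\epsilon)$. Pole parts of traces are cyclic, so those of ${\rm Tr}\ln$ are additive under products. For a connection $\nabla$ with curvature $\Omega$ and a matrix potential $U$, the standard formula is [20]

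$$
{\rm Tr}\ln(-\nabla^2-U)\simeq-\int{\rm tr}\Big(\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}+\tfrac12U^2\Big).\tag{12}
$$

In particular,

$$
{\rm Tr}\ln\Theta\simeq C_A\big[(\tfrac13-2\kappa^2)(F,F)+2\eta^2(\sigma,\sigma)\big].\tag{13}
$$

*Quark loops.* Squaring the Dirac operator and using Eq. (12) gives $\frac13T_Fn_f(F,F)$.

*Loops of type (c).* Here $\Phi_s$ becomes $\Theta^{-1}\Theta_s(\Theta^{\sf T})^{-1}$, and $\Theta_s$ is $\Theta$ at $\eta=0$. Hence

$$
\tfrac12{\rm Tr}\ln\Theta_s-{\rm Tr}\ln\Theta\simeq C_A\big[(\kappa^2-\tfrac16)(F,F)-2\eta^2(\sigma,\sigma)\big].\tag{14}
$$

*Ghost loops, and loops of type (d) without tails.* Let $\mathcal K$ be $\Theta$ at $\kappa=\eta=1$. Let $\mathcal K_0=-D^2+\sigma$ act on adjoint scalars, and define $\Lambda b=[A_\mu,b_\mu]$. Then

$$
\mathcal J'=\mathcal K+D\Lambda,\qquad \mathcal KD=D\mathcal K_0+\mathcal J,\qquad \mathcal K_0+\Lambda D=M .
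$$

The first identity is the direct variation of $\mathcal J$ with $\sigma=\partial\cdot A$. The second follows from gauge covariance of $D_\mu F_{\mu\nu}$ and the Leibniz rule. The third follows from the definition of $M$. Together they give

$$
1+\Lambda\mathcal K^{-1}D=(M-\Lambda\mathcal K^{-1}\mathcal J)\,\mathcal K_0^{-1}.
$$

Up to terms without a pole, it follows that

$$
{\rm Tr}\ln\mathcal J'-{\rm Tr}\ln M={\rm Tr}\ln\mathcal K-{\rm Tr}\ln\mathcal K_0-{\rm Tr}\big(M^{-1}\Lambda\mathcal K^{-1}\mathcal J\big).
$$

The last trace is only logarithmically divergent, with integrand ${\rm tr}(A\cdot\mathcal J)/k^4$. Equation (12) gives ${\rm Tr}\ln\mathcal K_0\simeq C_A[\frac1{12}(F,F)+\frac12(\sigma,\sigma)]$. With Eq. (13) we obtain

$$
{\rm Tr}\ln\mathcal J'-{\rm Tr}\ln M\simeq C_A\big[-\tfrac74(F,F)+\tfrac32(\sigma,\sigma)+(A,\mathcal J)\big].\tag{15}
$$

*Loops of type (d) with a tail.* By Lemma 2, only one tail $\zeta=\mathcal E\chi$ can occur in the pole. The term with no gluon leg has zero colour trace. The term with one gluon leg has no derivatives, so we may take $A$ and $\zeta$ constant.

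Varying Eq. (4) gives $\mathcal C'=\mathcal J'+Y$, where

$$
Y_{\nu\mu}=(-D^2)^{-1}\big[\zeta_\nu D_\mu+2(D_\mu\zeta_\nu)\big].
$$

The second term is a commutator and drops out of the trace at this order. To first order in $A$, with $D=ik+A$,

$$
(\mathcal J'^{-1})_{\mu\nu}=\delta_{\mu\nu}(-D^2)^{-1}-ik_\mu A_\nu/k^4 .
$$

In ${\rm Tr}(\mathcal J'^{-1}Y)$, the first term gives a total $k$ derivative, which has no pole. The second gives ${\rm tr}(A\cdot\zeta)/k^4$. These loops therefore contribute $-C_A(A,\mathcal E\chi)$.

Adding the four contributions gives Eq. (11). ∎

We can now state the main result.

**Theorem (All-order finiteness).** *In the action (1), choose*

$$
\kappa^2=1+\frac{\beta_0}{4C_A},\qquad \eta^2=\frac34,\tag{16}
$$

*and fix any infrared cutoff $T\ge2\tau$. At every loop order, each connected Green function of gluons, ghosts and quarks, with any number of Higgs insertions, has a finite limit at $d=4$ without counterterms. The limit is*

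$$
\sum_GC_G\sum_{\mathcal S}\int_{\mathcal D_{\mathcal S}}\Big(\prod_{c\in\mathcal S}\mathsf R_c\Big)f_{G,\mathcal S}\,\Big|_{d=4},\tag{17}
$$

*where $G$ runs over the graphs of Eq. (1), and $C_G$ contains the couplings and the colour and symmetry factors. Every integral in Eq. (17) has a bounded integrand on a compact polytope and is entire in the external momenta.*

*The same holds for all one-particle-irreducible vertex functions after the shift (7). For other values of $\kappa$ and $\eta$, it holds after subtracting the first two, gauge-invariant, terms of Eq. (11). No further counterterm arises at any order.*

*Proof.* Include $S_z$, which does not change the connected functions in the statement. Sum Eq. (9) over graphs.

The undamped loops are disjoint, and contracting one creates no new undamped loop. A pair $(G,\mathcal S)$ is therefore the same thing as a graph with $|\mathcal S|$ additional vertices taken from $W$, in which every remaining undamped loop has length at least $\delta$. The symmetry factors agree by the usual exponentiation of connected subgraphs. The remaining integration domain is the same whether a given vertex comes from the pole of $W$ or from $S_z$.

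Under Eq. (16), Lemma 3 gives $W_{\rm pole}+S_z=0$. The vertices of $W+S_z$ thus have finite limits, which are given by Eq. (10). The remaining integrations are uniformly convergent because $\mathsf A$ is uniformly positive. We may therefore set $d=4$, and this gives Eq. (17).

Since $f_{G,\mathcal S}$ is smooth on a compact domain, Taylor's theorem bounds the subtracted integrands. The bounds are locally uniform in the complex external momenta, so the integrals are entire.

Contracting a loop preserves one-particle irreducibility, so the argument also applies to vertex functions. Finally, the two counterterms needed for other $\kappa,\eta$ have only gluon legs. They create no undamped loop, and they cancel the rest of Eq. (11) in the same way. ∎

For QCD with six flavours, Eq. (16) gives $\kappa^2=19/12$. Taking two gluon legs, one Higgs insertion and four loops in Eq. (17) gives the N³LO vertex with exact top-mass dependence and all gauge-completing interactions included.

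## V. External states and the local limit

The free gluon pole in Eq. (3) has unit residue, and all other gluon-sector propagators are entire. The Lehmann–Symanzik–Zimmermann reduction builds $\mathcal F$ from vertex functions and self-energies, all of which are covered by the theorem. At finite $T$, on-shell momenta can be inserted directly in Eq. (17).

Like a gluon mass, the cutoff $T$ breaks the BRST symmetry of the action. Removing it at spacelike Higgs momentum exposes the infrared singularities, which must be combined with real emission as usual.

The coupling $g$ is a finite parameter, and we now relate it to the $\overline{\rm MS}$ coupling. Take a covariantly constant gluon background. It solves the field equations with $\sigma=\lambda=\chi=0$. For the gluon fluctuation $b$, use the background gauge $\sigma=D\cdot b$ [21].

Put $x=-D^2$, and let $B=2F$ act on vectors. These operators commute. The bosonic quadratic action is

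$$
\tfrac12\big(b,(x-B)b\big)+\big(\lambda,(x-B)b-\mathcal E\chi\big)+\tfrac12(\chi,\Phi\chi).
$$

After the shift $b\to b-\lambda$, the gluon, ghost and quark determinants are those of local QCD. The fields $\lambda,\chi$ add $\frac12{\rm Tr}\ln R$. In units with $\tau=1$,

$$
R=e^{-x}+(x-B)\,\phi(x-\kappa B).
$$

We have $R=1$ at $B=0$, and the term linear in $B$ is traceless. The coefficient of $B^2$ in $\ln R$ is

$$
-\tfrac12\kappa^2e^{-x}-\kappa(\kappa-1)\phi'(x)-\tfrac12\big[(\kappa-1)\phi(x)-\kappa e^{-x}\big]^2 .
$$

At this order we may set $x=k^2$. In units of $(4\pi)^{-d/2}$, and up to $O(\epsilon)$, the momentum integrals are

$$
e^{-x}\to1,\qquad e^{-2x}\to\tfrac14,\qquad \phi e^{-x}\to\tfrac12,\qquad -\phi'\to\frac1\epsilon,\qquad \phi^2\to\frac1\epsilon+1-\ln2 .
$$

Using $\int{\rm tr}B^2=4C_A(F,F)$, we find

$$
\tfrac12{\rm Tr}\ln R=\frac{(F,F)}4\,\frac{C_A(4\pi)^\epsilon}{16\pi^2}\Big[\frac{4(\kappa^2-1)}\epsilon-r(\kappa)\Big]+O(F^3),
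$$

$$
r(\kappa)=\kappa^2+4\kappa+4(1-\ln2)(\kappa-1)^2 .
$$

Local QCD contributes the ultraviolet pole $-\beta_0(F,F)/(64\pi^2\epsilon)$. The sum reproduces the first term of Eq. (11), by a calculation in a different gauge that does not use Lemma 3.

Under Eq. (16), the extra pole is exactly the one-loop counterterm of local QCD. Comparing the finite parts gives, for $m_f\ll E_M$,

$$
a=a_{\overline{\rm MS}}(\mu)+c_1\,a_{\overline{\rm MS}}^2(\mu)+O(a_{\overline{\rm MS}}^3),\qquad
c_1=\beta_0\Big(\ln\frac{\mu^2}{E_M^2}+\gamma_E\Big)-C_A\,r(\kappa),\tag{18}
$$

where $\gamma_E$ is Euler's constant. At this order the finite theory has the usual QCD running below $E_M$. Its local limit must be taken at fixed $a_{\overline{\rm MS}}(\mu)$, rather than at fixed $g$.

## VI. Concluding remarks

Gaussian propagators, ordinary non-Abelian gauge invariance and all-order ultraviolet finiteness are compatible. In the action (1), the structure of the constraint confines every ultraviolet divergence to isolated single loops, and the two conditions (16) cancel them. Equation (17) then supplies the parameter representation sought in Ref. [1], at every loop order and for the complete Feynman rules.

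The results are perturbative and concern this particular completion. We have not evaluated the four-loop integrals, performed the infrared subtraction, or proved unitarity of the $S$-matrix. We have established the relation to local QCD only through the one-loop results (5) and (18). An N³LO prediction in the $\overline{\rm MS}$ scheme also needs the higher-order matching of the coupling, top mass and Yukawa coupling.
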